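\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{exam}{Example}
\newtheorem{cory}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\ta}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Superharmonic Spheres in Symmetric Spaces:\\ a Weierstrass Representation in Closed Form}
\author{Claude}
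\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this paper we determine all superharmonic maps from the super Riemann sphere into a symmetric space $M$ of compact type. Khemar \cite{Kh} extended the method of \cite{DPW} to superharmonic maps $\R^{2|2}\to M$. Each of them comes from a holomorphic potential, and also from a meromorphic one, by integrating a differential equation and then splitting in a loop group. On the sphere every holomorphic potential vanishes, and \cite{Kh} does not say which meromorphic potentials occur. We find them all and carry out both operations explicitly. The Weierstrass representation becomes a bijection, given by a rational formula, between the superharmonic spheres of degree $d$ and the classes of solutions of a finite system of matrix equations (Theorem~\ref{main}).

For ordinary harmonic spheres in $U(n)$, Uhlenbeck proved that the extended solution is a product of at most $n-1$ unitons (see \cite{Uh,Se}). Burstall and Guest \cite{BG} obtained such a bound, and a Weierstrass formula, for every compact group. Closed formulae for $U(n)$ are in \cite{An1,An2,FSW}. Those of Anand use the monads of instanton theory (see \cite{At,Do}) and are the model for ours. In the supersymmetric case, the solutions of \cite{DLZ,FKS} treat the fermions as commuting fields or keep only the linear Dirac equation. Delisle, Hussin and Zakrzewski \cite{DHZ} construct large families of solutions in $\C\PP^m$ and leave their completeness open. O'Dea \cite{OD} defines superunitons and asserts, by analogy with the classical case, that every finite energy solution factors into them.

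We show that both parts of Uhlenbeck's theorem fail for superfields, and we find what replaces her bound. There is a superharmonic sphere of degree one in $SU(3)$ which does not factor. The uniton number is always at most $2d$, and grows at most linearly with the number $L$ of odd parameters. It is bounded in terms of $M$ alone if and only if $M$ is covered by a product of spheres and complex projective spaces. For every other $M$ the linear growth in $L$ is attained (Corollary~\ref{class}). The linear growth in $d$ is attained too, except possibly for three families of targets, where we only reach $\sqrt d$ (Theorem~\ref{lower}).

Here is the plan. Section~\ref{s1} fixes the notation. In section~\ref{s2} we pass to holomorphic curves in a loop Grassmannian and prove that they are algebraic. Section~\ref{s3} contains the Weierstrass representation, and section~\ref{s4} the obstruction to factorization. In section~\ref{s5} we study the uniton number, first for spheres and projective spaces and then in general.

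\section{Definitions and Notations}\label{s1}

As in \cite{Kh}, a superfield is a family of maps parametrized by $\R^{0|L}$, with odd parameters $\eta_1,\dots,\eta_L$ and $L$ arbitrary. On $\R^{2|2}$ we use the complex coordinates $(z,\ta)$ and the vector field $D=\partial_\ta-\ta\partial_z$. A superfield $\Phi$ is superharmonic if $\nabla_{\bar D}D\Phi=0$.

The super Riemann sphere $\Sph$ is glued from two copies of $\R^{2|2}$ by $(w,\zeta)=(-1/z,\ta/z)$. We have $D=-w(\partial_\zeta-\zeta\partial_w)$, so the equation has the same form in both charts. We write $\infty$ for the point $w=\zeta=0$.

Let $R=\C[\ta,\eta_1,\dots,\eta_L]$ be the Grassmann algebra and $\mathfrak n$ its maximal ideal. The reduction modulo $\mathfrak n$ of a matrix, a map or a bundle is its \emph{body}, denoted by a subscript $0$. A matrix is even (odd) if all its entries are. A dot stands for $\partial_\ta$, and $\OO$ is the sheaf of $R$-valued holomorphic functions on $\PP^1$.

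Let $G$ be a compact connected semisimple group with an involution $\tau$. Put $H=G^\tau$, $M=G/H$, and let $\g=\g_0\oplus\g_1$ be the Cartan decomposition. Coverings of $M$ give nothing new, since the sphere is simply connected. We fix a representation $\rho\colon G\to U(n)$ such that $\rho\oplus\rho\tau$ is faithful, and set $\mathfrak m=\rho(\g_1^\C)$. We embed $M$ in $U(n)$ by $FH\mapsto\rho(\tau(F)F^{-1})$. For example, $M=SU(n)$ corresponds to $G=SU(n)\times SU(n)$, with $\rho$ the first projection and $\mathfrak m=\mathfrak{sl}_n(\C)$.

\begin{defn}
A superharmonic sphere is a superharmonic map $\Phi\colon\Sph\to M$. It is based if $\Phi(\infty)=1$. Its degree is the number $d$ such that the harmonic map $\Phi_0\colon S^2\to U(n)$ has energy $8\pi d$.
\end{defn}

Any superharmonic sphere becomes based after a translation by $G$. We use the twisted loop groups of \cite{DPW,Kh}, defined by $F(-\lm)=\tau(F(\lm))$, and regard them through $\rho$ as groups of $n\times n$ matrix loops. By the Iwasawa decomposition (see \cite{DPW,PS}),
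\[
\G=\Lm G_\tau/H=\Lm G^\C_\tau/\Lm^+G^\C_\tau .
\]
This is a closed complex submanifold of $\Lm U(n)/U(n)$, with base point $o$. We identify the point $F\cdot o$ with the subspace $F\HH_+$ of $\HH=L^2(S^1,\C^n)$, where $\HH_+$ is the Hardy space.

Put $\LL_k=\lm^k\g^\C_{k\bmod 2}$ and $\LL=\bigoplus\LL_k$. Let $\T_k\subset T\G$ be the homogeneous holomorphic subbundle given by $\LL_{-1}\oplus\dots\oplus\LL_{-k}$. A map $W$ into $\G$ is \emph{holomorphic} if $\bar DW=0$. It is \emph{horizontal} if $DW$ lies in $\T_1$, which for subspaces means $\lm DW\subset W$. An ordinary curve is horizontal if it is tangent to $\T_1$.

\section{Lift of a superharmonic sphere to the loop Grassmannian}\label{s2}

We recall two results.

\medskip\noindent(A) (\cite[Theorems 5 and 6]{Kh}.) A superfield $\Phi\colon\R^{2|2}\to M$ is superharmonic if and only if $\Phi=\f_1H$ for a map $\f\colon\R^{2|2}\to\Lm G_\tau$ with $\f^{-1}D\f\in\LL_{-1}\oplus\LL_0$. On a connected open set, $\Phi$ determines this extended lift up to a constant loop on the left and an $H$-valued map on the right.

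\medskip\noindent(B) (\cite{Uh,Se,Va}.) For an ordinary horizontal holomorphic curve $c\colon\PP^1\to\G$ there is a fixed subspace $W^\sharp\in\Lm U(n)/U(n)$ with $\lm^{n-1}W^\sharp\subset c(z)\subset W^\sharp$ for all $z$. The corresponding harmonic map has energy $8\pi\deg c$, where $\deg c$ is the degree of the bundle $W^\sharp/c$.

\begin{lemma}\label{lift}
The rule $W=\f\cdot o$ is a bijection between based superharmonic spheres and horizontal holomorphic maps $W\colon\Sph\to\G$ with $W(\infty)=o$. The latter are the same as holomorphic maps $\PP^1\to\G$ with coefficients in $R$ which are horizontal on $\C$ and send $\infty$ to $o$.
\end{lemma}
\pf Take extended lifts on the two charts. The overlap is connected, so by (A) there is exactly one way to adjust the maps $\f\cdot o$ by constant loops so that they glue and send $\infty$ to $o$. For $\f$ with values in $\Lm G_\tau$, horizontality says that $\f^{-1}D\f$ has no power of $\lm$ below $-1$. By conjugation, holomorphy says that it has no positive power. This proves the first claim.

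In a chart of $\G$ centred at $o$, a based holomorphic map reads
\[
\phi(w)+\zeta\chi(w)=\phi(w)-\ta w\chi(w),\qquad \phi(0)=0 .
\]
This is the general even holomorphic function with coefficients in $R$ which vanishes at $w=0$. Horizontality extends to $\infty$ by continuity.\fin

The map $E_\lm=\f_\lm\f_1^{-1}$ is defined on all of $\Sph$. It satisfies $W=E\HH_+$, $E_1=1$, $E_{-1}=\Phi$ and $E_\lm(\infty)=1$.

\begin{defn}
The uniton number $r(\Phi)$ is the least $r$ such that $E_\lm$ contains only the powers $\lm^k$ with $|k|\le r$. Equivalently, $\lm^r\HH_+\subset W\subset\lm^{-r}\HH_+$.
\end{defn}

If $\Gamma E$ is a polynomial of degree $m$ for some constant unitary loop $\Gamma$, then $r\le m$. So our lower bounds also hold for the uniton number as defined in \cite{Uh,OD}.

\begin{lemma}\label{finite}
We have $r(\Phi)\le(n-1)(\lceil L/2\rceil+1)$.
\end{lemma}
\pf Apply (B) to $W_0$. A holomorphic section of $\HH/W_0$ vanishing at $\infty$ has zero image in $\HH/W^\sharp$, by Liouville's theorem. It is therefore killed by $\lm^{n-1}$.

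Now let $s$ be an even holomorphic section of $\HH/W$ which vanishes at $\infty$ and is zero modulo $\mathfrak n^{2k}$. Its class modulo $\mathfrak n^{2k+1}$ is a collection of sections as above. So $\lm^{n-1}s$ is zero modulo $\mathfrak n^{2k+1}$, and by parity modulo $\mathfrak n^{2k+2}$. We start from the class of a constant vector of $\HH_+$ and use $\mathfrak n^{L+2}=0$. This gives $\lm^r\HH_+\subset W$ for the stated $r$. The dual of $\rho$ gives the other inclusion.\fin

We may thus replace $\HH$ by $K=\C^n[\lm,\lm^{-1}]=K_+\oplus K_-$, where $K_+=\C^n[\lm]$ and $K_-$ is spanned by the negative powers. We call \emph{lattice} a $\lm$-stable holomorphic subbundle $W$ of $\OO K$ over $\PP^1$ lying between $\lm^rK_+$ and $\lm^{-r}K_+$ for some $r$. For a lattice we set
\[
Q=\OO K/W,\qquad V=\{s\in H^0(\PP^1,Q): s(\infty)=0\}.
\]

\begin{lemma}\label{free}
$V$ is a free $R$-module with an even basis, of rank $\deg W_0$. Its body is $H^0(Q_0(-1))$.
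\end{lemma}
\pf The bundle $Q_0$ is the sum of a trivial bundle and of the globally generated bundle $\lm^{-r}K_+/W_0$. So it is a sum of line bundles of degrees $\ge0$. Hence $H^1(Q_0(-1))=0$ and $h^0(Q_0(-1))=\deg W_0$. Filter $Q(-1)$ by the powers of $\mathfrak n$. The quotients are sums of copies of $Q_0(-1)$, so the graded module of $V$ is $\operatorname{gr}R\otimes H^0(Q_0(-1))$. Even lifts of a basis of $H^0(Q_0(-1))$ then form a basis of $V$.\fin

\section{Weierstrass-type representation of superharmonic spheres}\label{s3}

\begin{defn}
A matrix potential of degree $d$ consists of even matrices $x,h$ of size $d\times d$, $I$ of size $d\times n$, $J$ of size $n\times d$, and an odd matrix $p$ of size $d\times d$, with entries in $R$, such that
\begin{equation}\label{eqs}
\boxed{\begin{gathered}{}
[x,h]=IJ,\qquad [x,p]=\ta h+h\dot x+I\dot J,\\
[h,p]=h\dot h,\qquad pI=-h\dot I,\qquad Jp=\dot Jh+J\dot h,
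\end{gathered}}
\end{equation}
\begin{equation}\label{target}
Jx^kI\in\mathfrak m\otimes R\qquad(0\le k<d),
\end{equation}
and, for all $z\in\C$,
\begin{equation}\label{reg}
\begin{gathered}
\ker(z-x_0)\cap\ker h_0\cap\ker J_0=0,\\
\operatorname{im}(z-x_0)+\operatorname{im}h_0+\operatorname{im}I_0=\C^d .
\end{gathered}
\end{equation}
\end{defn}

In terms of the operator $q=h\partial_\ta+p$ on $R^d$, the system (\ref{eqs}) is equivalent to the operator identities
\begin{equation}\label{ops}
qh=hq,\qquad qI=hI\partial_\ta,\qquad Jq=\partial_\ta Jh,\qquad [x,q]=\ta h+I\partial_\ta J .
\end{equation}
The group $GL_d(R)$ of invertible even matrices acts on matrix potentials: $u$ conjugates $x,h,q$ and sends $(I,J)$ to $(uI,Ju^{-1})$.

\begin{lemma}\label{nil}
The equations (\ref{eqs}) imply $h^{2d}=0$.
\end{lemma}
\pf Since $q\ta+\ta q=h$ commutes with $q$, the operator $q^2$ commutes with $\ta$. So it is an even matrix. From (\ref{ops}) and $\partial_\ta^2=0$ we get
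\[
[x,q^2]=[x,q]q+q[x,q]=h^2 .
\]
As $q^2$ commutes with $h$, it follows that $\tr h^k=0$ for $k\ge2$. Hence $\det(1-th)=e^{-\kappa t}$ with $\kappa=\tr h$, which forces $\kappa^{d+1}=0$. Therefore $\sum h^kt^k=e^{\kappa t}\operatorname{adj}(1-th)$ has degree at most $2d-1$.\fin

To a matrix potential we attach the matrices
\[
\Delta=\begin{pmatrix}\sum_k h^kII^*h^{*k}&z-x\\[2pt] (z-x)^*&-\sum_k h^{*k}J^*Jh^k\end{pmatrix},\qquad
Y_\lm=\big(I^*(1-\lm h^*)^{-1},\ J(\lm-h)^{-1}\big).
\]
The sums run over $0\le k<2d$. The star is the conjugate transpose, which replaces $\ta$ by $\bar\ta$.

\begin{thm}\label{main}
For every $L$ and $d$, the matrix $\Delta$ is invertible on $\R^{2|2}$, and the formula
\begin{equation}\label{closed}
\boxed{\ \Phi=1-2\,Y_{-1}\,\Delta^{-1}\,Y_1^*\ }
\end{equation}
defines a bijection from the $GL_d(R)$-orbits of matrix potentials of degree $d$ onto the based superharmonic spheres of degree $d$ in $M$. Moreover
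\begin{equation}\label{ext}
E_\lm=1-(1-\lm)Y_\lm\Delta^{-1}Y_1^* ,
\end{equation}
and the meromorphic frame and potential of $\Phi$, normalized at $\infty$, are
\begin{equation}\label{mero}
g=1-J(\lm-h)^{-1}(z-x)^{-1}I,\qquad g^{-1}Dg=-\lm^{-1}D\big(J(z-x)^{-1}I\big).
\end{equation}
\end{thm}
\pf Given a solution of (\ref{eqs}), define
\[
\ep\colon\OO K_+\to\OO^d,\quad \ep\Big(\sum\lm^kf_k\Big)=\sum h^kIf_k,\qquad
\gamma=J(\lm-h)^{-1}\colon\OO^d\to\OO K_- .
\]
Then (\ref{reg}) is equivalent to
\begin{equation}\label{reg2}
\ker(z-x_0)\cap\ker\gamma_0=0,\qquad \operatorname{im}(z-x_0)+\operatorname{im}\ep_0=\C^d .
\end{equation}
Indeed, $[x_0,h_0]=I_0J_0$ shows that both subspaces in (\ref{reg2}) are stable under the nilpotent matrix $h_0$. So the first is zero if and only if it meets $\ker h_0$ trivially. The second is $\C^d$ if and only if it spans $\C^d$ together with $\operatorname{im}h_0$.

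\medskip\noindent\emph{Step 1: from a sphere to a matrix potential.}
Let $W$ be the lattice of a based sphere of degree $d$. By Lemma~\ref{free} we may identify $V$ with $R^d$, uniquely up to $GL_d(R)$. Since $W(\infty)=K_+$,
\[
H^0(Q)=V\oplus(K_-\otimes R).
\]
The operators $\lm$ and $\lm D$ act on $Q$. They preserve $V$, because $\partial_z=w^2\partial_w$. Call $h$ and $q$ their restrictions to $V$. They commute, and by the Leibniz rule $q-h\partial_\ta$ is an odd matrix $p$. Let $I\colon R^n\to V$ send a constant vector to its class; then $qI=hI\partial_\ta$.

For $v\in V$ the section $zv$ is holomorphic at $\infty$. So we can write
\begin{equation}\label{zv}
zv=xv+\gamma v,\qquad xv\in V,\quad\gamma v\in K_-\otimes R .
\end{equation}
Let $Jv$ be the coefficient of $\lm^{-1}$ in $\gamma v$. Multiplying (\ref{zv}) by $\lm$ and comparing components gives $[x,h]=IJ$ and $\gamma h=(\lm\gamma)_-$. Thus $\gamma=J(\lm-h)^{-1}$, as above. Applying $\lm D$ to (\ref{zv}) gives
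\[
xqv+\gamma qv-\ta hv=qxv+I\partial_\ta(Jv)+\partial_\ta(\gamma hv).
\]
The two components of this identity yield the last two equations of (\ref{ops}).

Consider now the complex
\begin{equation}\label{res}
0\to\OO(-1)^d\longrightarrow\OO^d\oplus\OO K_-\longrightarrow Q\to0 ,
\end{equation}
whose first map is $v\mapsto((z-x)v,-\gamma v)$ and whose second map evaluates sections. Its body is the sum of the standard resolutions of the line bundles which make up $Q_0$. So the body is exact in every fibre, and (\ref{res}) is exact. The surjection $\OO K\to Q$ factors through the middle term by $f\mapsto(\ep f_+,f_-)$. These two facts give (\ref{reg2}), and they show that over $\C$
\begin{equation}\label{W}
W=\{f_+-\gamma v:\ f_+\in\OO K_+,\ v\in\OO^d,\ \ep f_+=(z-x)v\}.
\end{equation}

Let $\Omega\subset\PP^1$ be the complement of the spectrum of $x_0$. Over $\Omega$ the subspace (\ref{W}) is a graph over $K_+$. It contains the columns of the matrix $g$ in (\ref{mero}), hence it contains $gK_+$. As $g=1+O(\lm^{-1})$, the space $gK_+$ projects onto $K_+$, so $W=gK_+$. From $[x,h]=IJ$ we get
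\[
g^{-1}=1+J(z-x)^{-1}(\lm-h)^{-1}I .
\]
Thus $g$ is the Birkhoff factor of $W$, and by uniqueness it lies in $\Lm G^\C_\tau$ near $\infty$. Its coefficient of $\lm^{-1}$ then lies in $\mathfrak m$. Expanding in $1/z$ gives (\ref{target}).

\medskip\noindent\emph{Step 2: from a matrix potential to a lattice.}
Now start from a matrix potential and define $W$ over $\C$ by (\ref{W}). By (\ref{reg2}) the pairs $(f_+,v)$ in (\ref{W}) form a bundle, which injects fibrewise into $K$. So $W$ is a subbundle, and by Lemma~\ref{nil}
\begin{equation}\label{2d}
\lm^{2d}K_+\subset W\subset\lm^{-2d}K_+ .
\end{equation}
Put $\nabla=hD+p$. The identities (\ref{ops}) and $[x,h]=IJ$ give
\[
\nabla h=h\nabla,\qquad\nabla I=hID,\qquad J\nabla=DJh,\qquad[\nabla,z-x]=IDJ .
\]
For any pair $(f_+,v)$ put $f=f_+-\gamma v$ and $e=\ep f_+-(z-x)v$. Then
\begin{equation}\label{comp}
\begin{aligned}
\lm f&=(\lm f_+-Jv)-\gamma hv,\\
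he&=\ep(\lm f_+-Jv)-(z-x)hv,\\
\lm Df&=(\lm Df_+-D(Jv))-\gamma\nabla v,\\
\nabla e&=\ep(\lm Df_+-D(Jv))-(z-x)\nabla v .
\end{aligned}
\end{equation}
Taking $e=0$, we see that $W$ is stable under $\lm$ and $\lm D$. As in Step 1, $W=gK_+$ off the spectrum of $x_0$. So $W$ extends to a lattice with $W(\infty)=K_+$.

The matrix $g^{-1}Dg$ is a polynomial in $\lm^{-1}$ without constant term, and $\lm g^{-1}Dg$ preserves $K_+$. This proves the second formula of (\ref{mero}). By the Cayley--Hamilton theorem, (\ref{target}) holds for all $k$, so $g^{-1}Dg$ takes values in $\lm^{-1}\mathfrak m$. Since $\bar Dg=0$ and $\partial_z=-D^2$, the whole form $g^{-1}dg$ takes values in $\LL$. As $g(\infty)=1$ and $\Omega$ is connected, $g$ takes values in $\Lm G^\C_\tau$. Hence $W$ maps $\Omega$ into $\G$.

\medskip\noindent\emph{Step 3: the Iwasawa splitting.}
All matrices in this step are even, so their entries commute. Suppose $\Delta_0(\xi,v)=0$. Pair the first row with $\xi$ and the second with $v$. This gives $|\ep_0^*\xi|^2+|\gamma_0v|^2=0$. Then also $(z-x_0)v=0$ and $(z-x_0)^*\xi=0$, so $\xi=v=0$ by (\ref{reg2}). Hence $\Delta$ is invertible.

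Regard $Y=(\ep^*,\gamma)$ as a map into $K$. For $f\in K$ put $(\xi,v)=\Delta^{-1}Y^*f$, that is
\[
\ep\ep^*\xi+(z-x)v=\ep f_+,\qquad (z-x)^*\xi-\gamma^*\gamma v=\gamma^*f_- .
\]
The first equation says that $f_+-\ep^*\xi-\gamma v$ lies in $W$. The second implies that $f_-+\ep^*\xi+\gamma v$ is orthogonal to $W$. So the orthogonal projection on $W$ is
\[
\Pi_W=\Pi_{K_+}-Y\Delta^{-1}Y^* .
\]
Over $\Omega$ write $W=E\HH_+$ with $E$ unitary and $E_1=1$. Then $A=\Pi_W-\lm\Pi_W\lm^{-1}$ is the orthogonal projection on $E\,\C^n$. For $|\lm|=|\mu|=1$, its $n\times n$ blocks therefore satisfy
\[
E_\lm E_\mu^*=\sum_{j,k}\lm^j\mu^{-k}A_{jk}=1-(1-\lm/\mu)\,Y_\lm\Delta^{-1}Y_\mu^* .
\]
Setting $\mu=1$ gives (\ref{ext}), and then $\lm=-1$ gives (\ref{closed}).

The right side of (\ref{ext}) is smooth on all of $\R^{2|2}$. By continuity, $W$ is everywhere a horizontal holomorphic map into the closed submanifold $\G$. By Lemma~\ref{lift}, $\Phi$ is a based superharmonic sphere in $M$.

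\medskip\noindent\emph{Step 4: the two constructions are inverse.}
By (\ref{W}), a sphere is recovered from its matrix potential. Conversely, let $W$ come from a matrix potential. Over $\C$, by (\ref{reg2}) and (\ref{W}), the map $f\mapsto(\ep f_+,f_-)$ identifies $Q$ with the cokernel in (\ref{res}). The same holds near $\infty$, where both are $\OO K_-$. Hence $\deg W_0=d$ and $H^0(Q)=R^d\oplus(K_-\otimes R)$.

The class of $(v,0)$ is that of $\gamma(z-x)^{-1}v$, which vanishes at $\infty$. So $V=R^d$, and Step 1 returns the given $x,I,J$. Finally, the class of $f_+-\gamma v$ is $(e,0)$. By (\ref{comp}), the operators $\lm$ and $\lm D$ therefore act on $V$ as $h$ and $q$.\fin

From (\ref{2d}) and Lemma~\ref{finite} we obtain:

\begin{cory}\label{upper}
Every based superharmonic sphere of degree $d$ satisfies
\[
r(\Phi)\le\min\big\{2d,\ (n-1)(\lceil L/2\rceil+1)\big\}.
\]
\end{cory}

\begin{rmk}\emph{
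For $L=0$ we have $p=\ta p'$ with $p'$ complex. Then (\ref{eqs}) reduces to the instanton equation $[x,h]=IJ$ together with $[x,p']=h$, $[h,p']=0$, $p'I=0$, $Jp'=0$. For unitary targets, this case of Theorem~\ref{main} is a form of Anand's theorem \cite{An2}.}
\end{rmk}

\section{Factorization into superunitons}\label{s4}

Following \cite{Uh,OD}, we say that $\Phi$ \emph{factors into superunitons} if
\[
E_\lm=\Gamma_\lm\,(\pi_1+\lm\pi_1^\perp)\cdots(\pi_m+\lm\pi_m^\perp).
\]
Here $\Gamma$ is a constant loop, the $\pi_k$ are Hermitian projections defined on $\Sph$, and each partial product is required to define a horizontal holomorphic map into $\Lm U(n)/U(n)$.

\begin{thm}
If $\Phi$ factors into superunitons, its matrix potential satisfies $\tr h=0$.
\end{thm}
\pf The partial products give lattices $W^0,\dots,W^m=W$, with $W^0$ constant and $\lm W^{k-1}\subset W^k\subset W^{k-1}$. Let $V^k$ be the corresponding free modules of Lemma~\ref{free}. The identity of $K$ induces a map $\alpha\colon V^k\to V^{k-1}$, and multiplication by $\lm$ induces $\alpha'\colon V^{k-1}\to V^k$. Both $\alpha\alpha'$ and $\alpha'\alpha$ are multiplication by $\lm$. So the trace of $\lm$ on $V^k$ does not depend on $k$. It is zero because $V^0=0$.\fin

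\begin{exam}\emph{
Let $M=SU(3)$, $L=2$, $d=1$, and
\[
x=p=0,\qquad h=\eta_1\eta_2,\qquad I=(1,\ \ta\eta_1,\ 0),\qquad J={}^t(0,\ -\ta\eta_2,\ 1).
\]
We have $IJ=0$, $I\dot J=-\ta h$, $h\dot I=0$ and $\dot Jh=0$, so this is a matrix potential. Since $\tr h\ne0$, the corresponding sphere does not factor into superunitons. Its frame is $g=1-z^{-1}(\lm^{-1}+\lm^{-2}\eta_1\eta_2)JI$, so $r=2=2d$.}
\end{exam}

\section{The uniton number}\label{s5}

\subsection{The cases $M=S^m$ and $M=\C\PP^m$}

Here $G$ is $SO(m+1)$ or $SU(m+1)$ and $\rho$ is the standard representation. The involution $\tau$ is conjugation by $\varsigma=\operatorname{diag}(1,-1,\dots,-1)$. We adapt the classical isotropy argument (see \cite{EW}).

\begin{thm}\label{bounded}
In these cases $r(\Phi)\le2$, for all $L$ and $d$.
\end{thm}
\pf The involution $f(\lm)\mapsto\varsigma f(-\lm)$ splits $W$ into eigenspaces $W^+\oplus W^-$. Put $W'=\lm W^-$. Then $W^+/W'$ is a line bundle, and $DW'\subset W^+$. We claim that
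\[
\lm^2D^kW^+\subset W'\qquad\text{for all }k\ge0 .
\]
This is clear for $k=0$. Suppose it holds up to $k$. Then $\lm^2D^{k+1}$ maps $W^+$ into $DW'\subset W^+$, and maps $W'$ into $\lm^2D^kW^+\subset W'$. By the Leibniz rule and the induction hypothesis, the induced operator on $W^+/W'$ is $\OO$-linear up to the sign rule. So it is given by a global section of $\OO$, which is a constant. Near $\infty$ the first column of $g$ generates $W^+/W'$, and $D^{k+1}g$ vanishes at $\infty$. The constant is therefore zero, and the claim follows.

As $W^-=\lm^{-1}W'\subset\lm^{-1}W^+$, we get $D^kW\subset\lm^{-2}W$ for all $k$. Since $\partial_z=-D^2$, each $g^{-1}\partial_w^kg$ has degree at most $2$ in $\lm^{-1}$. Evaluating at $w=0$, the same holds for all Taylor coefficients of $g$. Thus $W\subset\lm^{-2}K_+$, and the dual representation gives $\lm^2K_+\subset W$.\fin

\subsection{Adding nilpotent poles}

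To produce large uniton numbers we move a harmonic sphere by $e^{\beta(z)X}$, where $X\in\LL$ and $\beta$ is rational with nilpotent residues. The poles of $\beta$ disappear at points where $X$ is tangent to the curve. This is suggested by the way the KdV flow acts on the first rational solution (see \cite{SW}).

Each $X\in\LL$ defines a holomorphic vector field on $\G$. The bracket of $\LL$ induces a pairing $\T_1\times\T_1\to\T_2/\T_1$.

\begin{defn}
A seed consists of an element $X\in\LL$, an ordinary horizontal holomorphic curve $c\colon\PP^1\to\G$, and holomorphic sections $\psi_1,\psi_2$ of $c^*\T_1$, such that
\begin{itemize}
\item[(i)] $c(0)=o$, $c'(0)=X(o)$ and $\psi_1(0)=\psi_2(0)=0$;
\item[(ii)] $X\circ c$ lies in $\T_2$, and its class modulo $\T_1$ is $[\psi_1,\psi_2]$.
\end{itemize}
The seed is bosonic if $\psi_1=\psi_2=0$.
\end{defn}

\begin{lemma}\label{poles}
Fix a seed, a non-empty finite set $Z\subset\C$, and odd elements $a_s,b_s$ of $\C[\eta_1,\dots,\eta_L]$ for $s\in Z$. Put
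\[
a=\sum_s\frac{a_s}{z-s},\qquad b=\sum_s\frac{b_s}{z-s},\qquad\beta=\sum_s\frac{a_sb_s}{z-s}.
\]
Suppose that the seed is bosonic, or that $ab$ has no residues. Then there is a based superharmonic sphere of degree $|Z|\deg c$ with $r\ge\nu-2(n-1)$, where $\nu$ is the order of the pole of $e^{\beta X}$ at $\lm=0$.
\end{lemma}
\pf Let $P=\prod(z-s)$. Let $P_1$ be the polynomial of degree $<|Z|$ whose value at each $s$ is the constant term of the Laurent series of $\beta$ at $s$. Put $y=P+P_1-\beta$ and
\[
W=e^{\beta X}\cdot\big(c(y)+\ta a\,\psi_1(y)+\ta b\,\psi_2(y)\big).
\]
The sum is taken in a chart of $\G$, and does not depend on the chart since $\ta^2=0$. At $\infty$ the functions $1/y,a,b,\beta$ vanish. So $W$ is holomorphic on $\PP^1\smallsetminus Z$, and $W(\infty)=c(\infty)$.

We check horizontality. Let $U$ be a local holomorphic lift of $c$, and use it to view the $\psi_i$ as $\LL_{-1}$-valued functions. With $\psi=a\psi_1(y)+b\psi_2(y)$, a lift of $W$ is $F=e^{\beta X}U(y)(1+\ta\psi)$. We find
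\[
F^{-1}DF=\psi-\ta\big(y'U^{-1}U'+\beta'U^{-1}XU+ab\,[\psi_1,\psi_2]\big).
\]
By (ii), the only term of degree below $-1$ in $\lm$ is $-\ta(\beta'+ab)[\psi_1,\psi_2]$. It vanishes for a bosonic seed. It also vanishes if $ab$ has no residues, since then $\beta'=-ab$.

Next we show that $W$ is holomorphic at $s\in Z$. Put $t=a_sb_s/(z-s)$, so that $t^2=0$. Then $\beta=\tilde\beta+t$ and $y=\tilde y-t$, where $\tilde\beta,\tilde y$ are holomorphic at $s$ and $\tilde y(s)=0$. In a chart at $o$,
\[
e^{-\tilde\beta X}W=c+\ta(a\psi_1+b\psi_2)+t\,(X\circ c-c')+\ta t\,(a\chi_1+b\chi_2).
\]
Here $\chi_i=dX(\psi_i)-\psi_i'$, and all functions of the curve parameter are evaluated at $\tilde y$. By (i), the second and third terms have no pole. The last term is zero for a bosonic seed. Otherwise let $a^s,b^s$ be the constant terms of $a,b$ at $s$. The residue condition reads $a_sb^s+a^sb_s=0$. Multiplying it by $a_s$, and then by $b_s$, gives $a_sb_sa^s=a_sb_sb^s=0$. So $ta$ and $tb$ have no pole either.

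Translate $W$ by an element of $\Lm G_\tau$ taking $c(\infty)$ to $o$. By Lemma~\ref{lift} we get a based superharmonic sphere. Its degree is $\deg(c\circ P)=|Z|\deg c$, and $W\subset\lm^{-r}c(\infty)$. By (B) and $c(0)=o$, we have $\lm^{n-1}K_+\subset c\subset\lm^{1-n}K_+$. Setting $\ta=0$ we obtain $e^{\beta X}\lm^{n-1}K_+\subset\lm^{-r+1-n}K_+$. Hence $\nu\le r+2(n-1)$.\fin

When the seed is not bosonic we need many functions whose products have no residues. They come from line bundles on a rational curve with cusps, by the Schubert calculus argument of Eisenbud and Harris \cite{EH}.

\begin{lemma}\label{schubert}
Let $N\ge2$, $|Z|=N^2$ and $L=2N$. Then $a_s,b_s$ can be chosen so that $ab$ has no residues and $\beta^N\ne0$.
\end{lemma}
\pf Consider the Grassmannian of $N$-planes $\mathcal U$ in the space of polynomials of degree $<N^2$. The condition that the $1$-jets of $\mathcal U$ at $s$ span at most a line defines a Schubert variety of class $\sigma_{1^{N-1}}$. By Pieri's rule, $\sigma_{1^{N-1}}^N$ contains the rectangle with $N$ rows and $N-1$ columns. So $\sigma_{1^{N-1}}^{N^2}$ is a positive multiple of the point class, and some $\mathcal U$ satisfies the condition at every $s\in Z$.

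The Wronskian of $\mathcal U$ has degree at most $N^2(N-1)$, and vanishes to order at least $N-1$ at each $s$. The order would be at least $N$ if all elements of $\mathcal U$ vanished at $s$, so this does not happen. Hence there are numbers $k_s$ with the following property: for each function in $\mathcal U/P$, the constant term at $s$ is $k_s$ times the residue.

Let $T$ be the antisymmetric matrix with off-diagonal entries $1/(s-s')$, and let $k=\operatorname{diag}(k_s)$. For a linear combination of the $1/(z-s)$, the matrix $T$ sends the vector of residues to the vector of constant terms. So $\dim\ker(T-k)\ge N$. By transposition, $\dim\ker(T+k)\ge N$. The product of a function from the first kernel and one from the second has no residues.

Choose $a^{(1)},\dots,a^{(N)}$ in the first kernel with leading terms $z^{-\mu_i}$ at $\infty$, the $\mu_i\ge1$ being distinct. Choose $b^{(j)}$ likewise in the second, with exponents $\mu_j'$. Put $a=\sum\eta_ia^{(i)}$ and $b=\sum\eta_{N+j}b^{(j)}$. Then $\beta=\int_z^\infty ab$, so
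\[
\beta^N=\pm N!\,\det\Big(\int_z^\infty a^{(i)}b^{(j)}\Big)\,\eta_1\cdots\eta_{2N}.
\]
The leading coefficient of the determinant at $\infty$ is the Cauchy determinant $\det\big(1/(\mu_i+\mu_j'-1)\big)$, which is not zero.\fin

\subsection{Existence of seeds}

Suppose that $M$ is irreducible. We use Kac's description of $\LL$ (see \cite[Chapters 7 and 8]{Kac}). There are an affine Dynkin diagram, with simple roots $\alpha_i$ and marks $m_i$, and a set $\Sigma$ of nodes, with the following property. The algebra $\LL$ has Chevalley generators $e_i,f_i$, of degrees $1,-1$ in $\lm$ for $i\in\Sigma$ and of degree $0$ otherwise. The set $\Sigma$ is
\begin{itemize}
\item the affine node of an untwisted diagram, if $M$ is a group;
\item one node of mark $2$, or two nodes of mark $1$, of an untwisted diagram, if $\g$ is simple and $\tau$ is inner;
\item one node of mark $1$ of a diagram twisted of order two, if $\g$ is simple and $\tau$ is outer.
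\end{itemize}

We take $X=\sum f_i$. On a maximal torus of $\g_0$, the only linear relation between the simple roots is $\sum m_i\alpha_i=0$. We have $[f_i^*,f_j]=0$ for $i\ne j$, and $[f_i^*,f_i]$ is a positive multiple of the vector dual to $\alpha_i$. So we can rescale the $f_i$ to make $X$ a non-zero normal matrix at $\lm=1$.

Only monomials of weight zero contribute to $\tr X^k$, and these contain the $f_i$ in the proportions $m_i$. The eigenvalues of $X$ are therefore constant multiples of $\lm^{-\sigma}$, not all zero, where $\sigma=\sum_{i\in\Sigma}m_i/\sum_im_i>0$. In particular
\begin{equation}\label{slope}
X^N\text{ has a pole of order at least }\sigma N\text{ at }\lm=0 .
\end{equation}

Call $M$ \emph{special} if it is locally one of the spaces
\[
Gr_2(\R^m)\ (m\ge5),\qquad Gr_2(\C^m)\ (m\ge4),\qquad \mathbb H\PP^m\ (m\ge2).
\]

\begin{lemma}\label{seeds}
Let $M$ be irreducible, and not locally a sphere or a complex projective space. Then there is a seed satisfying (\ref{slope}) for some $\sigma>0$. It can be taken bosonic if $M$ is not special.
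\end{lemma}
\pf \emph{The non-special case.} Suppose that the nodes of $\Sigma$ are not adjacent, and that $\sum_{i\in\Sigma}|\langle\alpha_j,\alpha_i^\vee\rangle|\le1$ for every $j\notin\Sigma$. Put $f=\sum_{i\in\Sigma}f_i$. The curve $c(y)=e^{yf}\cdot o$ closes up to an orbit $\PP^1$ of $SL_2(\C)$. It is horizontal, and $c'(0)=X(o)$. By the Serre relations, $e^{-yf}Xe^{yf}=X-y[f,X]$, which has degree $\ge-1$. So we have a bosonic seed.

By the tables in \cite[Chapter 4]{Kac}, the supposition fails only in the following cases.
\begin{itemize}
\item $|\langle\alpha_j,\alpha_i^\vee\rangle|\ge2$ for some $i\in\Sigma$ and $j\neq i$. This happens for $A_1^{(1)}$ ($S^2$, $S^3$), for a short end of $B_l^{(1)}$ or $D_{l+1}^{(2)}$ ($S^{2l}$, $S^{2l+1}$), and for the neighbour of an end of $C_l^{(1)}$ ($\mathbb H\PP^{l-1}$, including $S^4$). In $F_4^{(1)}$, $G_2^{(1)}$, $A_l^{(2)}$, $E_6^{(2)}$ such a node has mark $4,3,2,3$ respectively, so it is not in $\Sigma$.
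\item The two nodes of $\Sigma$ are adjacent. This happens in $A_l^{(1)}$ ($\C\PP^l$).
\item They have a common neighbour. This happens in $A_l^{(1)}$ ($Gr_2(\C^{l+1})$), and in $B_l^{(1)}$, $C_2^{(1)}$, $D_l^{(1)}$ ($Gr_2(\R^m)$, $m\ge5$).
\end{itemize}
So only the special spaces remain. The symmetric pair of each of them contains that of $\mathbb H\PP^2$ or that of $Sp(2)/U(2)$. Indeed the latter space is locally $Gr_2(\R^5)$ and lies in $Gr_2(\C^4)$. A seed for a subpair gives a seed for the pair, so it is enough to treat these two spaces.

\medskip\noindent\emph{The case $Sp(2)/U(2)$.} The diagram is $C_2^{(1)}$, and $\Sigma=\{0,2\}$ consists of its two long nodes. Let
\[
U(y)=\exp\big((y+y^2)f_0+yf_2\big),\qquad c=U\cdot o .
\]
This is a horizontal curve of bidegree $(2,1)$ in the orbit $\PP^1\times\PP^1$ of $SL_2\times SL_2$, and $c'(0)=X(o)$. The part of $U^{-1}XU$ of degree below $-1$ is $y^2(1+y)[f_2,[f_0,f_1]]$.

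The vectors $f_2$ and $[f_0,f_1]$ have weights $(0,-2)$ and $(-1,1)$ under $(\alpha_0^\vee,\alpha_2^\vee)$. They therefore span line subbundles of $c^*\T_1$ of degrees $2$ and $1$, which $U$ trivializes over $\C$. So $\psi_1=y(1+y)f_2$ and $\psi_2=y[f_0,f_1]$ are holomorphic on $\PP^1$, and they complete the seed.

\medskip\noindent\emph{The case $\mathbb H\PP^2$.} The diagram is $C_3^{(1)}$ and $\Sigma=\{1\}$. The nodes $0,1$ generate a subalgebra $\mathfrak s\cong\mathfrak{sp}_4(\C)$, which commutes with $f_3$. The vector $f_2$ is the highest weight vector of a four-dimensional $\mathfrak s$-module $\mathfrak v$, with symplectic form $\omega$. The parts of $\mathfrak v$ of degrees $0,-1,-2$ have dimensions $1,2,1$.

The orbit of $o$ under $Sp_4(\C)$ is $\PP(\mathfrak v)$, and $\T_1$ induces its contact distribution. Since $X\in\mathfrak s\oplus\mathfrak v\oplus\C f_3$, the field $X$ lies in $\T_2$ along this orbit. Let $\ell$ be the tautological line and $\mathcal N=\ell^\perp/\ell$. Then $\mathfrak s_{-1},\mathfrak v_{-1}$ define subbundles $\ell^*\otimes\mathcal N$ and $\mathcal N$ of $\T_1$. Likewise $\mathfrak s_{-2},\mathfrak v_{-2}$ define subbundles $\ell^{*2}$ and $\ell^*$ of $\T_2/\T_1$. The brackets $\mathfrak s_{-1}\times\mathfrak s_{-1}\to\mathfrak s_{-2}$ and $\mathfrak s_{-1}\times\mathfrak v_{-1}\to\mathfrak v_{-2}$ are non-zero multiples of $\omega$.

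Take coordinates with $\omega=dv_1\wedge dv_3+dv_2\wedge dv_4$. Put $u_1=(1,y,0,0)$ and $u_2=(0,y^3,y-y^3,y^2-1)$, and let $c$ be the curve spanned by
\begin{align*}
u&=(3y^2-y^4)u_1+2(y^2-1)u_2\\
&=\big(3y^2-y^4,\ y^3+y^5,\ -2y(y^2-1)^2,\ 2(y^2-1)^2\big).
\end{align*}
One checks that $\omega(u,u')=0$ and $\omega(u_1,u_2)=0$. So $c$ is a contact curve. It has degree $5$, spans $\mathfrak v$, and is immersed at $0$. The bivector $u_1\wedge u_2$ has degree $4$ and no zeros. Hence $\langle u_1,u_2\rangle/\ell$ is a subbundle of degree $1$ of $c^*\mathcal N$, and $c^*\mathcal N$ splits with degrees $(1,-1)$. It follows that $c^*(\ell^*\otimes\mathcal N)$ splits with degrees $(6,4)$.

The group $Sp_4(\C)$ is transitive on non-zero contact vectors, so we can move $c$ until $c(0)=o$ and $c'(0)=f_1=X(o)$. For a lift $U$ with $U(0)=1$, the degree $-2$ part of $U^{-1}XU$ vanishes at $0$. So does its derivative, which is $-[f_1,f_1]$. The class of $X\circ c$ in $\ell^{*2}\oplus\ell^*$ is therefore $(y^2A_8,y^2A_3)$, where subscripts give the degrees of binary forms. We have $A_3\neq0$, because the second component is a non-zero multiple of $\omega(f_2,u)$.

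Choose $A_5$ coprime to $A_3$, and put
\[
\psi_1=y\,(A_5,A_3),\qquad \psi_2=y\,(B_5,B_3)+y\,(B_0,0).
\]
The last term is a section of $c^*\mathcal N$, and the others are sections of $c^*(\ell^*\otimes\mathcal N)$. Up to a non-zero constant in each component,
\[
[\psi_1,\psi_2]=\big(y^2(A_5B_3-A_3B_5),\ y^2A_3B_0\big).
\]
By coprimality every form of degree $8$ can be written $A_5B_3-A_3B_5$. So $B_5,B_3,B_0$ can be chosen to satisfy (ii).\fin

\subsection{The general case}

\begin{thm}\label{lower}
Let $M$ be irreducible, and not locally a sphere or a complex projective space. There are $\sigma>0$ and $d_0\ge1$ such that, for every $N\ge2$, there is a based superharmonic sphere in $M$ with
\[
L=2N,\qquad r\ge\sigma N-2(n-1),\qquad
d=\begin{cases}d_0N&\text{if $M$ is not special,}\\ d_0N^2&\text{if $M$ is special.}\end{cases}
\]
In $SU(n)$, $n\ge3$, every degree $d\geq2$ contains a sphere with $r\ge d/3-4$.
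\end{thm}
\pf Take the seed of Lemma~\ref{seeds} and $d_0=\deg c$. If it is bosonic, choose $Z=\{1,\dots,N\}$, $a_s=\eta_{2s-1}$ and $b_s=\eta_{2s}$. Otherwise use Lemma~\ref{schubert}. In both cases $\beta^N\ne0$ and $\beta^{N+1}=0$. So at a general $z$ the elements $1,\beta,\dots,\beta^N$ are linearly independent over $\C$. The pole of $e^{\beta X}$ thus has at least the order of that of $X^N$. We conclude by (\ref{slope}) and Lemma~\ref{poles}.

For $SU(3)$ we have, in elementary matrices, $X=\lm^{-1}e_{13}+e_{21}+e_{32}$ and $c(y)=\exp(y\lm^{-1}e_{13})\cdot o$. So $\sigma=1/3$ and $d_0=1$. The inclusion $SU(3)\subset SU(n)$ changes neither $r$ nor $d$.\fin

\begin{cory}\label{class}
Let $M$ be any symmetric space of compact type, with $G$ of adjoint type and $\rho$ the adjoint representation. Let $r_M(L)$ be the largest uniton number of a based superharmonic sphere in $M$ with $L$ odd parameters. If $M$ is covered by a product of spheres and complex projective spaces, then $r_M(L)\le4$ for all $L$. Otherwise
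\[
0<\liminf_{L\to\infty}\frac{r_M(L)}{L}\le\limsup_{L\to\infty}\frac{r_M(L)}{L}<\infty .
\]
\end{cory}
\pf The group $G$, the space $M$ and the matrix $E_\lm$ split along the irreducible factors, and $r$ is the maximum over the factors. For spheres and complex projective spaces, the adjoint representation lies in the tensor product of the standard one with its dual. So $r\le4$ by Theorem~\ref{bounded}. For any other factor apply Theorem~\ref{lower} and Corollary~\ref{upper}.\fin

\begin{rmk}\emph{
For the non-special targets of Theorem~\ref{lower}, the bound $r\le2d$ has the right order of growth. We have not determined the best constant. In those examples the odd parameters enter only through the even component field. For special targets our examples use the fermionic fields, and we only know that the largest uniton number in degree at most $d$ lies between a multiple of $\sqrt d$ and $2d$.}
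\end{rmk}

\end{document}
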